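\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\mm}{\mathbf m}
\newcommand{\nn}{\mathbf n}
\newcommand{\bs}{\mathbf s}
\newcommand{\cP}{\mathcal P}
\newcommand{\cay}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Laguerre Functions and Cayley's Identity]
{Recursion Relations for Laguerre Functions on Symmetric Cones
from Cayley's Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ell^\nu_\mm$ be the generalized Laguerre functions of a simple
Euclidean Jordan algebra. Aristidou, Davidson and \'Olafsson derived
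creation, preservation and annihilation relations for these functions
from highest weight representations on a tube domain. We give a short
algebraic proof, valid for every complex $\nu$. The main step is a
direct computation of the constants in the creation relation.
Cayley's identity, applied to the principal cofactors of the
determinant, produces a telescoping sum from which the constants can
be read off. No Pieri formula or other recursion relation is assumed.
\end{abstract}
\maketitle

\section*{Introduction}
\noindent The differential recursion relations for the classical
Laguerre functions are elementary rules for the monomials $x^m$,
written in another basis. On a symmetric cone the monomials are
replaced by the spherical polynomials $\psi_\mm$, and the rule
$x\cdot x^m=x^{m+1}$ is replaced by the Pieri formula
$$\tr x\;\psi_\mm(x)=\sum_{j=1}^r c_\mm(j)\,\psi_{\mm+\gamma_j}(x)\, .$$
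This formula is the part of top degree in the creation relation, so
every proof of the recursion relations has to prove it or quote it.
The purpose of this article is to give a complete proof of the
relations in which this step, too, is short.

Laguerre functions of matrix argument were studied in 1955 by C. S.
Herz \cite{h55}, and J. Faraut and A. Kor\'anyi \cite{fk} treated all
symmetric cones. M. Davidson, G. \'Olafsson and G. Zhang \cite{doz}
computed the action of the Euler operator on them. After the cases of
Hermitian and real symmetric matrices \cite{do,ado1}, M. Aristidou, M.
Davidson and G. \'Olafsson obtained the three second order relations
in general, as the main theorem of \cite{ado} (Theorem 5.2 there).
They transfer a unitary highest weight representation from the tube
domain to the cone by the Laplace transform, and then split the Euler
relation into weight components. The eigenvalue and the coefficients
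are taken from \cite[Lemma 5.5 and Theorem 7.9]{doz}.

A shorter route can be assembled from the theory of Jack polynomials.
In the work of M. Lassalle \cite{l91} and of T. H. Baker and P. J.
Forrester \cite{bf}, Laguerre polynomials are studied through the
action of a few differential operators on Jack polynomials, and they
arise from the latter by exponentiating one of these operators. This
reduces the creation relation to the Pieri formula, which is a
substantial result in its own right. It follows from R. Stanley's
Pieri rule and evaluation formula \cite{st}, or from the duality of
Macdonald polynomials \cite[Section VI.6]{mac}, once $\psi_\mm$ has
been identified with a Jack polynomial. For symmetric cones it is due
to H. Dib \cite{dib} and G. Zhang \cite{zh}; see also \cite{l98}, and
\cite[Section 6]{fw}, whose attribution we follow. Zhang studies tensor
products of spherical representations, extending work of L. Vretare
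\cite{vr} that rests on Harish-Chandra's $c$-function.

Our contribution is the computation of the constants $c_\mm(j)$ in
Lemma \ref{le-cof} and Proposition \ref{pr-pieri}, which we have not
seen elsewhere. The commutator of $\det(\partial/\partial x)$ with
$\tr x$ is the sum of the principal cofactors of
$\det(\partial/\partial x)$. Each cofactor is the Cayley operator of a
subalgebra, and on that subalgebra a power function is again a power
function. So Cayley's identity evaluates every term, and the sum
telescopes. As a result the whole proof takes place on the Jordan
algebra. It needs no tube domain or unitary representation, and no
radial parts, Jack polynomials, norm formulas or $c$-function. Beyond
basic Jordan algebra we quote only the decomposition of the space of
polynomials, which already underlies the definition of the Laguerre
functions, together with Cramer's rule and Cayley's identity.

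The other steps use known ideas, and we prove them in full. Lemma
\ref{le-supp} goes back to H. Upmeier \cite{up}. Proposition
\ref{pr-B}, the commutator in its proof, and Proposition \ref{pr-exp}
are Jordan algebra versions of formulas of Lassalle and of Baker and
Forrester, cf.\ \cite[(2.13), Lemma 3.1 and Section 4]{bf}. Conjugation
within an $\mathfrak{sl}(2)$-triple is familiar from Dunkl theory, cf.\
\cite{r98}. That Pieri coefficients are the residues of a quotient of
two products is a theme of S. Kerov \cite{ke}. Commutators with the
Sekiguchi operators, the radial counterparts of the Cayley operator,
are used by G. Shibukawa \cite{sh}, with the Pieri formula as an input.

Section \ref{s1} fixes the notation and states the quoted facts. In
Section \ref{s2} we compute the action on $\psi_\mm$ of $\tr x$ and of
the Bessel operator $B_\nu$. In Section \ref{s3} we express the
Laguerre functions through $\exp(B_\nu)$, and in Section \ref{s4} we
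deduce the theorem of \cite{ado}:
\medskip

\noindent\textbf{Theorem \ref{th-main}.}
\textit{For all $\nu\in\C$ and $\mm\in\Lambda$,}
\begin{enumerate}
\item $(-\tr x+B_\nu)\ell^\nu_\mm=-(r\nu+2|\mm|)\ell^\nu_\mm$,
\item $(\tr x+r\nu+2D_x+B_\nu)\ell^\nu_\mm
=-2\sum_{j=1}^r b^\nu_\mm(j)\,\ell^\nu_{\mm-\gamma_j}$,
\item $(\tr x-r\nu-2D_x+B_\nu)\ell^\nu_\mm
=-2\sum_{j=1}^r c_\mm(j)\,\ell^\nu_{\mm+\gamma_j}$,
\end{enumerate}
\textit{where}
\begin{align}
b^\nu_\mm(j)&=\binom{\mm}{\mm-\gamma_j}
\Bigl(m_j-1+\nu-(j-1)\frac d2\Bigr),\label{eq-b}\\
c_\mm(j)&=\prod_{k\ne j}
\frac{m_k-m_j-\frac d2(k-j+1)}{m_k-m_j-\frac d2(k-j)}\, .\label{eq-c}
\end{align}

\section{Jordan Algebras and Power Functions}\label{s1}
\noindent The material of this section is standard and is contained in
\cite{fk}. Let $V$ be a simple Euclidean Jordan algebra of dimension
$n$ and rank $r$, with identity $e$, trace $\tr$, determinant $\Delta$,
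inner product $(x,y)=\tr(xy)$ and symmetric cone $\Omega$. Put
$L(x)y=xy$ and $P(x)=2L(x)^2-L(x^2)$. Let $H$ be the identity component
of the group of linear automorphisms of $\Omega$. Then
$P(gx)=gP(x)g^t$ for $g\in H$. The stabilizer $L$ of $e$ in $H$ is a
compact group of orthogonal maps preserving $\tr$ and $\Delta$.

We write $D_u$ for the derivative in the direction $u$, so that $D_x$
is the Euler operator. The Hessian of $f$ is
$f''(x)\in\operatorname{End}(V)$, and $\Tr$ is the trace on
$\operatorname{End}(V)$. For a polynomial $p$, the constant coefficient
operator $p(\partial)$ is defined by
$p(\partial)e^{(x,y)}=p(y)e^{(x,y)}$.

Fix a Jordan frame $c_1,\dots,c_r$, with Peirce decomposition
$V=\bigoplus_{j\le k}V_{jk}$. Here $V_{jj}=\R c_j$, and $\dim V_{jk}=d$
for $j<k$. Set $\theta=d/2$; it is positive if $r\ge2$ and plays no
role if $r=1$. Let $P_k$ be the orthogonal projection onto the
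subalgebra $V^{(k)}=\bigoplus_{i\le j\le k}V_{ij}$, and let
$\Delta_k(x)$ be the determinant of $P_kx$ in $V^{(k)}$. The
\textit{power functions} on $\Omega$ are
$$\Delta_\bs=\Delta_1^{s_1-s_2}\cdots\Delta_{r-1}^{s_{r-1}-s_r}
\Delta_r^{s_r},\qquad \bs\in\C^r.$$
Let $\Lambda$ be the set of $\mm\in\mathbb Z^r$ with
$m_1\ge\dots\ge m_r\ge0$. For $\mm\in\Lambda$ both $\Delta_\mm$ and its
average
$$\psi_\mm(x)=\int_L\Delta_\mm(lx)\,dl$$
are homogeneous polynomials of degree $|\mm|=\sum m_j$, equal to $1$ at
$e$. We denote the standard basis of $\mathbb Z^r$ by
$\gamma_1,\dots,\gamma_r$. Terms whose index $\mm\pm\gamma_j$ lies
outside $\Lambda$ are always omitted from sums.

The \textit{triangular group} $T\subset H$ is connected, solvable and
transitive on $\Omega$, and
\begin{equation}\label{eq-T}
\Delta_\bs(gx)=\Delta_\bs(ge)\Delta_\bs(x),\qquad g\in T,
\end{equation}
cf.\ \cite[Section VI.3]{fk}. It contains $P(a)$ for $a=\sum a_jc_j$
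with all $a_j>0$. This operator acts on $V_{jk}$ as the scalar
$a_ja_k$, and $\Delta_\bs(P(a)e)=a^{2\bs}:=\prod a_j^{2s_j}$.

\begin{prop}[{\cite[Sections XI.2 and XI.3]{fk}}]\label{pr-dec}
The space of complex polynomials on $V$ is a direct sum
$\bigoplus_{\mm\in\Lambda}\cP_\mm$ of $H$-invariant subspaces. Up to
scalars, $\Delta_\mm$ is the only $T$-eigenvector in $\cP_\mm$, and
$\psi_\mm$ is the only $L$-invariant element.
\end{prop}

If $r\ge2$, then $V_k=\{x\in V\mid c_kx=0\}$ is a simple Euclidean
Jordan algebra of rank $r-1$. It has the frame $(c_j)_{j\ne k}$ and
inherits its Peirce spaces and its inner product from $V$. The
\textit{principal cofactor} $\Delta^{[k]}(x)$ is the determinant in
$V_k$ of the orthogonal projection of $x$ onto $V_k$.

\begin{prop}[{\cite[Section VII.1]{fk}}]\label{pr-cc}
Cramer's rule
\begin{equation}\label{eq-cramer}
D_{c_k}\Delta(x)=\Delta(x)\,(x^{-1},c_k)=\Delta^{[k]}(x)
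\end{equation}
holds for $x\in\Omega$, and Cayley's identity
\begin{equation}\label{eq-cayley}
\bigl(\Delta(\partial)\Delta_\bs\bigr)(e)
=\prod_{j=1}^r\bigl(s_j+(r-j)\theta\bigr)
\end{equation}
holds for all $\bs\in\C^r$.
\end{prop}

In (\ref{eq-cramer}) the first equality is $\nabla\log\Delta(x)=x^{-1}$.
The second is the formula for $\Delta_1(x^{-1})$ in
\cite[Proposition VII.1.5]{fk}, with $c_k$ placed first in the frame.
Identity (\ref{eq-cayley}) is \cite[Proposition VII.1.6]{fk}. It
results from differentiating the gamma integral of $\Omega$ under the
integral sign, and does not involve spherical polynomials.

\section{Two Operators on $L$-invariant Polynomials}\label{s2}
\noindent We first determine which spherical polynomials can occur when
$\psi_\mm$ is multiplied by $\tr x$ or differentiated along $e$.

\begin{lem}\label{le-supp}
Let $\mm\in\Lambda$. Then $\tr x\,\psi_\mm$ is a linear combination of
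the $\psi_{\mm+\gamma_j}$, and $D_e\psi_\mm$ is a linear combination of
the $\psi_{\mm-\gamma_j}$.
\end{lem}

\begin{proof}
By (\ref{eq-T}) the spaces
$$W_+=\{(u,\cdot)\,\Delta_\mm\mid u\in V_\C\},\qquad
W_-=\{D_u\Delta_\mm\mid u\in V_\C\}$$
are $T$-invariant. Taking $u\in V_{jk}$ shows that $W_\pm$ is spanned
by joint eigenvectors of the maps $p\mapsto p\circ P(a)$, with
eigenvalues $a^{2\mm\pm(\gamma_j+\gamma_k)}$. Suppose that the
projection of $W_\pm$ to $\cP_\nn$ is nonzero. By Lie's theorem it
contains a $T$-eigenvector, so it contains $\Delta_\nn$. Hence
$2\nn=2\mm\pm(\gamma_j+\gamma_k)$ for some $j,k$, and parity forces
$j=k$. Thus $W_\pm\subset\bigoplus_j\cP_{\mm\pm\gamma_j}$. Now take
$u=e$ and average over $L$.
\end{proof}

\subsection{Multiplication by the Trace}
For $f\in C^\infty(\Omega)$ put
$$\cay f=\bigl(\Delta(\partial)f\bigr)(e)\, .$$
With $\sigma_j=s_j+(r-j)\theta$, Cayley's identity reads
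$\cay{\Delta_\bs}=\sigma_1\cdots\sigma_r$.

\begin{lem}\label{le-cof}
Let $r\ge2$ and $\bs\in\C^r$. Then
$$\theta\cay{(\tr x-r)\Delta_\bs}
=\prod_{j=1}^r\sigma_j-\prod_{j=1}^r(\sigma_j-\theta)\, .$$
\end{lem}

\begin{proof}
The function $\tr x-r$ vanishes at $e$ and has gradient
$e=c_1+\dots+c_r$. So Leibniz's rule and (\ref{eq-cramer}) give
$$\cay{(\tr x-r)\Delta_\bs}
=\bigl((D_e\Delta)(\partial)\Delta_\bs\bigr)(e)
=\sum_{k=1}^r\bigl(\Delta^{[k]}(\partial)\Delta_\bs\bigr)(e)\, .$$
The operator $\Delta^{[k]}(\partial)$ differentiates only along $V_k$,
so in the $k$-th term we may restrict $\Delta_\bs$ to $c_k+V_k$. For
$y\in V_k$, the minor $\Delta_i(c_k+y)$ is the $i$-th minor of $y$ in
$V_k$ if $i<k$. It is the $(i-1)$-st if $i\ge k$, because $c_k$ only
adds an eigenvalue $1$; the $0$-th minor is $1$. Therefore
$y\mapsto\Delta_\bs(c_k+y)$ is the power function of $V_k$ whose
exponent is $\bs$ with $s_k$ deleted. Cayley's identity for $V_k$ now
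gives
$$\bigl(\Delta^{[k]}(\partial)\Delta_\bs\bigr)(e)
=\prod_{j<k}(\sigma_j-\theta)\prod_{j>k}\sigma_j\, .$$
After multiplication by $\theta=\sigma_k-(\sigma_k-\theta)$, the sum
over $k$ telescopes.
\end{proof}

\begin{prop}\label{pr-pieri}
For $\mm\in\Lambda$, with $c_\mm(j)$ as in {\rm(\ref{eq-c})},
$$\tr x\;\psi_\mm=\sum_{j=1}^r c_\mm(j)\,\psi_{\mm+\gamma_j}\, .$$
\end{prop}

\begin{proof}
This is clear for $r=1$, so let $r\ge2$. By Lemma \ref{le-supp},
$\tr x\,\psi_\mm=\sum_i\alpha_i\psi_{\mm+\gamma_i}$ for some constants
$\alpha_i$. Evaluation at $e$ gives $\sum_i\alpha_i=r$, so
$$(\tr x-r)\psi_\mm=\sum_i\alpha_i(\psi_{\mm+\gamma_i}-\psi_\mm)\, .$$
Multiply by $\theta\Delta^z$, $z\in\C$, and apply $\cay{\,\cdot\,}$.
Since this functional, $\tr$ and $\Delta$ are $L$-invariant, each
$\psi_\nn$ may be replaced by $\Delta_\nn$. Lemma \ref{le-cof} and
(\ref{eq-cayley}) then yield
$$\prod_k\sigma_k-\prod_k(\sigma_k-\theta)
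=\theta\sum_i\alpha_i\prod_{k\ne i}\sigma_k,
\qquad \sigma_k=z+m_k+(r-k)\theta\, .$$
Choose $z$ so that $\sigma_j=0$. Then $\sigma_k=m_k-m_j-(k-j)\theta$ is
nonzero for $k\ne j$, and the identity becomes
$\alpha_j=\prod_{k\ne j}(\sigma_k-\theta)/\sigma_k=c_\mm(j)$.
\end{proof}

\subsection{The Bessel Operator}
For $\nu\in\C$ and an orthonormal basis $(e_i)$ of $V$, the operator
$B_\nu$ of \cite{ado} is
$$B_\nu=\sum_{i,j}\bigl(P(e_i,e_j)x,e\bigr)D_{e_i}D_{e_j}+\nu D_e,$$
where $P(u,v)=L(u)L(v)+L(v)L(u)-L(uv)$. As $P(u,v)$ is symmetric and
sends $e$ to $uv$, this says
\begin{equation}\label{eq-B}
B_\nu f(x)=\Tr\bigl(L(x)f''(x)\bigr)+\nu D_ef(x)\, .
\end{equation}
In particular $B_\nu$ is homogeneous of degree $-1$. The
\textit{binomial coefficients} are the coefficients in
\begin{equation}\label{eq-bin}
\exp(D_e)\psi_\mm(x)=\psi_\mm(e+x)
=\sum_{|\nn|\le|\mm|}\binom{\mm}{\nn}\psi_\nn(x)\, .
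\end{equation}
By Lemma \ref{le-supp}, the part of degree $|\mm|-1$ of this identity is
\begin{equation}\label{eq-De}
D_e\psi_\mm=\sum_{j=1}^r\binom{\mm}{\mm-\gamma_j}\psi_{\mm-\gamma_j}\, .
\end{equation}

\begin{prop}\label{pr-B}
For $\mm\in\Lambda$, with $b^\nu_\mm(j)$ as in {\rm(\ref{eq-b})},
$$B_\nu\psi_\mm=\sum_{j=1}^r b^\nu_\mm(j)\,\psi_{\mm-\gamma_j}\, .$$
\end{prop}

\begin{proof}
Let $Qf(x)=\Tr(P(x)f''(x))$. This operator commutes with $H$, because
$P(gx)=gP(x)g^t$. By (\ref{eq-T}) and the transitivity of $T$ we get
$Q\Delta_\mm=q_\mm\Delta_\mm$ with $q_\mm=\Tr\Delta_\mm''(e)$, and
averaging gives $Q\psi_\mm=q_\mm\psi_\mm$. The spectral theorem in
$V^{(k)}$ shows that
$$\log\Delta_k(e+x)=(c_1+\dots+c_k,x)-\tfrac12\|P_kx\|^2+O(\|x\|^3)\, .$$
Now $q_\mm$ is the squared length of the gradient of $\log\Delta_\mm$
at $e$ plus its Laplacian there. So, with $m_{r+1}=0$,
$$q_\mm=\sum_jm_j^2-\sum_k(m_k-m_{k+1})\dim V^{(k)}
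=\sum_jm_j\bigl(m_j-1-(j-1)d\bigr).$$
Since $D_eP(x)=2L(x)$, we have $B_\nu=\frac12[D_e,Q]+\nu D_e$. Hence
$B_\nu\psi_\mm$ is obtained by multiplying the $j$-th term of
(\ref{eq-De}) by
\[
\tfrac12(q_\mm-q_{\mm-\gamma_j})+\nu=m_j-1+\nu-(j-1)\theta\, .\qedhere
\]
\end{proof}

\section{Laguerre Functions}\label{s3}
\noindent The generalized Pochhammer symbol, which is the quotient
$\Gamma_\Omega(\nu+\mm)/\Gamma_\Omega(\nu)$ of gamma functions of the
cone, equals
$$(\nu)_\mm=\prod_{j=1}^r\prod_{i=0}^{m_j-1}
\bigl(\nu+i-(j-1)\theta\bigr).$$
As in \cite[p.~343]{fk} and \cite{ado}, set
$$L^\nu_\mm(x)=\sum_{|\nn|\le|\mm|}\binom{\mm}{\nn}
\frac{(\nu)_\mm}{(\nu)_\nn}\,\psi_\nn(-x),\qquad
\ell^\nu_\mm(x)=e^{-\tr x}L^\nu_\mm(2x)\, .$$
A priori these are rational functions of $\nu$. Note that the series
$\exp(B_\nu)$ terminates on every polynomial.

\begin{prop}\label{pr-exp}
We have $L^\nu_\mm(-x)=\exp(B_\nu)\psi_\mm(x)$. In particular
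$L^\nu_\mm$ is polynomial in $\nu$, and the identity holds for all
$\nu\in\C$.
\end{prop}

\begin{proof}
It suffices to consider those $\nu$ for which no $(\nu)_\nn$ vanishes.
Define an operator $M$ on the $L$-invariant polynomials by
$M\psi_\nn=(\nu)_\nn\psi_\nn$. Since
$(\nu)_\mm/(\nu)_{\mm-\gamma_j}=m_j-1+\nu-(j-1)\theta$, Proposition
\ref{pr-B} and (\ref{eq-De}) say that $B_\nu=M^{-1}D_eM$ on this space.
Thus $\exp(B_\nu)=M^{-1}\exp(D_e)M$, and (\ref{eq-bin}) gives the claim.
\end{proof}

\section{Differential Recursion Relations}\label{s4}
\noindent Write $B=B_\nu$ and $N=r\nu+2D_x$, and let $t$ denote
multiplication by $\tr x$. Then
\begin{equation}\label{eq-sl2}
[B,t]=N,\qquad [N,t]=2t,\qquad [N,B]=-2B\, .
\end{equation}
The first relation follows from (\ref{eq-B}) and Leibniz's rule, as
$L(x)e=x$ and $\tr e=r$. The other two express homogeneity. For a
polynomial $p$ put $Rp(x)=p(-2x)$ and
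$$Up=\exp(-t)\,R\,\exp(B)\,p\, .$$
Proposition \ref{pr-exp} says that $U\psi_\mm=\ell^\nu_\mm$.

\begin{prop}\label{pr-U}
On polynomials we have
\begin{enumerate}
\item $(-t+B)U=-UN$,
\item $(t+N+B)U=-2UB$,
\item $(t-N+B)U=-2Ut$.
\end{enumerate}
\end{prop}

\begin{proof}
By (\ref{eq-sl2}) and the expansion
$\exp(X)Y\exp(-X)=\exp(\operatorname{ad}X)Y$, which is finite here,
\begin{align*}
\exp(t)N\exp(-t)&=N-2t, & \exp(t)B\exp(-t)&=B-N+t,\\
\exp(B)N\exp(-B)&=N+2B, & \exp(B)\,t\exp(-B)&=t+N+B.
\end{align*}
By homogeneity, $BR=-2RB$, $NR=RN$ and $tR=-\frac12Rt$. Moving the three
operators to the right through the factors of $U$ therefore changes
them as follows:
$$\begin{array}{c|c|c|c}
&\text{past }\exp(-t)&\text{past }R&\text{past }\exp(B)\\ \hline
-t+B & B-N & -(N+2B) & -N\\
t+N+B & B & -2B & -2B\\
t-N+B & B-2N+4t & -2(t+N+B) & -2t
\end{array}$$
The last column is the assertion.
\end{proof}

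\begin{thm}\label{th-main}
For all $\nu\in\C$ and $\mm\in\Lambda$,
\begin{enumerate}
\item $(-\tr x+B_\nu)\ell^\nu_\mm=-(r\nu+2|\mm|)\ell^\nu_\mm$,
\item $(\tr x+r\nu+2D_x+B_\nu)\ell^\nu_\mm
=-2\sum_{j=1}^r b^\nu_\mm(j)\,\ell^\nu_{\mm-\gamma_j}$,
\item $(\tr x-r\nu-2D_x+B_\nu)\ell^\nu_\mm
=-2\sum_{j=1}^r c_\mm(j)\,\ell^\nu_{\mm+\gamma_j}$,
\end{enumerate}
where $b^\nu_\mm(j)$ and $c_\mm(j)$ are given by {\rm(\ref{eq-b})} and
{\rm(\ref{eq-c})}.
\end{thm}

\begin{proof}
Apply Proposition \ref{pr-U} to $\psi_\mm$ and use
$U\psi_\nn=\ell^\nu_\nn$. Then (1) follows from
$N\psi_\mm=(r\nu+2|\mm|)\psi_\mm$, (2) from Proposition \ref{pr-B}, and
(3) from Proposition \ref{pr-pieri}.
\end{proof}

\begin{rem}
Subtracting (3) from (2) recovers the Euler relation
\cite[Theorem 7.9]{doz}, on which the proof in \cite{ado} is based.
\end{rem}

\end{document}
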